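\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\textnormal{\textsc{OPT}}}
\newcommand{\FER}{\textnormal{\textsc{FER}}}
\newcommand{\WBIT}{\textnormal{\textsc{WBIT}}}
\newcommand{\EBIT}{\textnormal{\textsc{EBIT}}}
\newcommand{\PROBE}{\textnormal{\textsc{Probe}}}
\newcommand{\E}{\mathbb{E}}

\title{List Update with Time Windows without Batch-Serving:\\ Breaking the Factor of 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list update with time windows without batch-serving, the best known competitive ratio on arbitrary inputs is $3$. It is attained by the First-Element Removal algorithm (\FER) of Ai, Li and Stein. We give a randomized algorithm that is $(3-10^{-9})$-competitive against an oblivious adversary, with no restriction on overlap or self-overlap. The algorithm serves some requests early while their elements are deep in the list. We show that $3$ is optimal, even with randomization, among algorithms that use no paid swaps and serve early only in the first $o(n)$ positions. We also improve the deterministic guarantee for overlap $k$ from $3-2/k$ to $3-6/(k+11)$ for every $k\ge6$, and give a randomized $11/4$-competitive algorithm for inputs without self-overlap.
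\end{abstract}

\section{Introduction}

In list update, an algorithm maintains a list of $n$ elements and pays the position of an element to access it. When requests must be served on arrival, move-to-front (MTF) has the optimal deterministic ratio $2$~\cite{ST,RWS}. With \emph{time windows}, a request may wait until its deadline. Azar, Lewkowicz and Vainstein~\cite{ALV} studied a version in which one scan serves many requests. Ai, Li and Stein~\cite{ALS} introduced the version considered here, in which each request is paid for by its own access.

The main theorem of~\cite{ALS} states that their deterministic algorithm \FER{} is $(3-2/k)$-competitive when at most $k$ windows contain any one time. They show that its ratio on unrestricted inputs is exactly $3$. Their randomized algorithm \WBIT{} has ratio at most $13/4-9/[2(k+1)]$. This is better than the bound for \FER{} only for $k\le7$, and for $k\ge3$ it requires the windows of each element to be disjoint. No ratio below $3$ was known for unbounded overlap, even under this disjointness assumption.

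The factor $3$ arises when the offline optimum serves a request cheaply, and the online algorithm holds the same request while its element drifts to the back. Serving early is the obvious remedy, but it can be wasted, since a new request for the same element may arrive with an equally early deadline. We show that a randomized algorithm can recognize enough good occasions for early service to gain a constant factor.

\subsection{Our results}

Table~\ref{tab} compares our bounds with those of~\cite{ALS}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Setting} & \textbf{Previous~\cite{ALS}} & \textbf{This paper}\\
\hline
Randomized, arbitrary inputs & $3$ & $3-10^{-9}$ (Theorem~\ref{thm:main})\\
\hline
Randomized, no self-overlap & $3$ & $11/4$ (Theorem~\ref{thm:ebit})\\
\hline
Deterministic, overlap $k\ge 6$ & $3-\frac2k$ & $3-\frac6{k+11}$ (Theorem~\ref{thm:fer})\\
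\hline
Lower bound, $o(n)$-local-lazy rules & $1+\sqrt2\,{}^{\dagger}$ & $3$ (Theorem~\ref{thm:lazy})\\
\hline
\end{tabular}
\caption{Bounds for time windows. Our upper bounds have an additive $O(n^2)$ term, whereas those of~\cite{ALS} have none. $^\dagger$For deterministic MTF rules and guarantees without an additive term.}
\label{tab}
\end{table}

\noindent\textbf{Randomized algorithms.}
Our main result is that the randomized competitive ratio of the problem is strictly below $3$, uniformly in the list length and the overlap. The improvement is very small, and we have not optimized it. Without self-overlap, a much simpler algorithm achieves $11/4$, which improves both bounds of~\cite{ALS} for every $k\ge9$.

\smallskip
\noindent\textbf{Deterministic algorithms and lazy rules.}
Our analysis of \FER{} asymptotically triples the proved gap below $3$ on $k$-overlap inputs. We also show that \FER{} is optimal in a class that contains \WBIT{} and allows arbitrary randomized free moves. We do not determine the optimal ratio of the problem. In particular, whether a deterministic algorithm can beat $3$ on arbitrary inputs remains open.

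\smallskip
\noindent\textbf{Technical contributions.}
We count how often one element passes another, in place of using an inversion potential. The offline schedule groups the passes of $z$ over $x$ into blocks. Under MTF at deadlines a block has at most three passes, and a ratio close to $3$ requires almost all blocks to have exactly three. An early move of $x$ at the start of such a block removes a pass from the blocks that start later, while a badly timed move adds passes. The algorithm cannot see the blocks, but on a nearly tight input they recur with period three. It therefore checks in hindsight whether an early move would have been safe $3,6,9,\ldots$ passes ago. This test limits the damage on every input, and it accepts most true block starts on nearly tight inputs.

\subsection{Related work}

\paragraph{Classical algorithms and techniques.}
The randomized algorithms BIT~\cite{RWS} and COMB~\cite{ASW} have ratios $7/4$ and $8/5$ for classical list update. Our $11/4$-competitive algorithm, like \WBIT, is an adaptation of BIT. Splitting the cost over pairs of elements is the list factoring method~\cite{BM,Irani,ASW}. Taking an action with probability inversely proportional to its cost is familiar from the harmonic algorithm of Raghavan and Snir~\cite{RS}.

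\paragraph{Other models with time windows and delays.}
The batch-serving model of~\cite{ALV} is incomparable with ours. Lu, Ren and Liu~\cite{LRL} study a model in which one access clears all pending requests for one element, and obtain the factor $3$ for hard deadlines there. A version of their paper also compares two-element sequences by removing and reinserting letters, as we do in Lemma~\ref{lem:runs}. All of~\cite{ALS,ALV,LRL} treat delay costs as well, which we do not consider.

\section{Preliminaries}

\subsection{List update with time windows}

An input $\sigma$ has $m$ requests. Each consists of an element and a window $[r,d]$ with integer endpoints. It is revealed at time $r$ and must be served by its own access during the window. An access at position $j$ costs $j$, after which the element may be moved forward for free. Adjacent elements may be swapped at any time at cost $1$. A request is \emph{alive} if it is released and unserved. The input is \emph{$k$-overlap} if no time lies in more than $k$ windows. It has \emph{no self-overlap} if the windows of each element are pairwise disjoint.

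An algorithm is $c$-competitive if its expected cost is at most $c\cdot\OPT(\sigma)+\beta(n)$ for every input $\sigma$ fixed in advance, where $\beta$ depends only on $n$. We write $a\lesssim b$ for $a\le b+O(n^2)$, with an absolute hidden constant.

\subsection{Notation}

We fix an optimal schedule \OPT{} without free moves. One exists, because a free move after an access can be replaced at equal cost by paid swaps before it~\cite[Lemma 3.3]{ALS}.

Within a time step, we place the releases first, then the actions of \OPT, and then the deadlines in a fixed order. A \emph{moment} is a point of this refined order, and moment $0$ precedes all events. Let $D_x(t)$ be the earliest deadline of a request for $x$ released after moment $t$, or $\infty$ if there is none. The function $D_x$ is nondecreasing, and
\begin{equation}\label{eq:D}
\text{if $D_x(t)<\infty$, then \OPT{} accesses $x$ during $(t,D_x(t))$.}
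\end{equation}

A \emph{visit} to $x$ is an action that brings $x$ to the front. It \emph{passes} each element that was ahead of $x$. A visit is \emph{forced} if it is made at the deadline of a request for $x$ that was released after all earlier visits to $x$. The access by which \OPT{} serves this request is the \emph{witness} of the visit. Thus a witness precedes its visit and follows all earlier visits to the same element.

\subsection{Pairwise accounting}

Fix a pair $\{x,y\}$. An access of \OPT{} to one of them is \emph{blocked} if the other is ahead of it in \OPT's list. Let $B_{xy}$ count the blocked accesses, and let $S_{xy}$ count \OPT's swaps of the pair. Writing $S$ and $B$ for the sums over all pairs, we have
\[
\OPT(\sigma)=m+S+B.
\]
The swaps cut time into $S_{xy}+1$ \emph{epochs}. In an \emph{$x$-epoch}, $x$ is ahead of $y$ in \OPT's list.

\begin{lemma}\label{lem:changes}
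Any subsequence of \OPT's accesses to $x$ and $y$ changes element at most $S_{xy}+2B_{xy}$ times.
\end{lemma}
\begin{proof}
At each change, one of the two accesses is blocked or the pair is swapped between them. An access takes part in at most two changes.
\end{proof}

Now consider the forced visits to $x$ and $y$ in some schedule. A \emph{run} is a maximal stretch of visits to one element. Call an $x$-epoch \emph{full} if it contains at least three witnesses of $x$ and the following holds for the last of them: some witness of $y$ occurs after the epoch ends and before the visit of that last witness. Full $y$-epochs are defined symmetrically. Let $F^*_{xy}$ count the full epochs. Each ends with a swap, so $F^*_{xy}\le S_{xy}$.

\begin{lemma}\label{lem:runs}
The number of runs in the sequence of forced visits to $x$ and $y$ is at most
\[
2S_{xy}+2B_{xy}+F^*_{xy}+2\le 3S_{xy}+2B_{xy}+2.
\]
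\end{lemma}
\begin{proof}
Delete the visits with blocked witnesses. This removes at most $2B_{xy}$ runs. Fix an $x$-epoch $E$, and let $t_1<\dots<t_r$ be the visits to $x$ with witnesses in $E$. Then $t_1,\dots,t_{r-1}$ lie in $E$. At most one remaining visit to $y$ lies in $E$, since a second would have its witness in $E$, where it is blocked. So the only visits among $t_1,\dots,t_r$ that can start a run are $t_1$, $t_r$, and one of the others.

Suppose three of them do. Then $r\ge3$, and $y$ has remaining visits in both $(t_1,t_{r-1})$ and $(t_{r-1},t_r)$. The witness of the second follows the first and is not blocked, so it lies after $E$ and before $t_r$. Hence $E$ is full. Summing over the epochs proves the bound.
\end{proof}

\section{Deterministic Algorithms and Lazy Rules}

\subsection{A sharper bounded-overlap analysis of FER}

At the deadline of an unserved request, \FER{} first serves the alive requests for the element at the head of its list. It then serves the expiring request and moves its element to the front.

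\begin{theorem}\label{thm:fer}
For every $k\ge2$ and every $k$-overlap input $\sigma$,
\[
\FER(\sigma)\le\Bigl(3-\frac{6}{k+11}\Bigr)\OPT(\sigma)+O(n^2).
\]
\end{theorem}

\begin{proof}
Take the visits of \FER{} to be its accesses at positions greater than $1$. Its cost is $m$ plus the number of passes. Every visit is forced. Indeed, between two visits to $x$ another element is visited, and just before the first such visit \FER{} serves all alive requests for $x$.

Call a full $x$-epoch of $\{x,y\}$ \emph{clean} if it contains no witness of $y$. Over all pairs, let $F$ count the clean full epochs and $F'$ the other full epochs. Each of the latter contains a blocked access. With Lemma~\ref{lem:runs}, this gives
\begin{equation}\label{eq:fer}
\FER(\sigma)\lesssim m+2(S+B)+F+F',\qquad F+F'\le S,\qquad F'\le B.
\end{equation}

\noindent\textbf{Crossings.}
To a clean full $x$-epoch of $\{x,y\}$ assign the \emph{crossing} $(i,\ell)$, where $i$ is its last witness of $x$, and $\ell$ is the first witness of $y$ after $i$. By fullness, $\ell$ lies in the window of the request served at $i$.

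For a witness $\ell$ of $y$, let $f_\ell$ count the crossings with second entry $\ell$. Let $w_\ell$ count the other elements that have a witness between the previous witness of $y$ (or moment $0$) and $\ell$. The crossings counted by $f_\ell$ involve distinct elements $x$. Hence $f_\ell\le w_\ell$, and the overlap bound gives $f_\ell\le k-1$. Put $g_\ell=w_\ell-f_\ell\ge0$. Lemma~\ref{lem:changes} gives $\sum_\ell w_\ell\le S+2B$, so
\[
\sum_\ell g_\ell\le S+2B-F.
\]

\noindent\textbf{Three consecutive witnesses.}
For a witness $j$ of $x$, let $C_j$ be the set of crossings whose first entry is $j$ or one of the next two witnesses of $x$. A full epoch contains at least three witnesses of $x$. So each crossing $(i,\ell)$ lies in exactly three sets $C_j$, and these three witnesses $j$ lie in its epoch. As the epoch is clean, $\ell$ is the first witness of its element after $j$.

Consequently, the second entries in $C_j$ belong to distinct elements, and the $s$-th of them in time order has $w_\ell\ge s$. It therefore has $g_\ell\ge s-(k-1)$. With $b_j=\max\{0,|C_j|-k+1\}$, we obtain
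\[
\sum_j\frac{b_j(b_j+1)}2\le 3\sum_\ell f_\ell g_\ell\le3(k-1)(S+2B-F).
\]
Every integer $b$ satisfies $b\le\frac{17}2+\frac{b(b+1)}{36}$, because $(b-17)(b-18)\ge0$. Thus
\[
3F=\sum_j|C_j|\le\Bigl(k+\frac{15}2\Bigr)m+\frac{k-1}6(S+2B-F),
\]
that is, $(k+17)F\le(6k+45)m+(k-1)(S+2B)$. Add the inequalities $(k+17)F'\le(k+17)B$ and $(2k+16)(F+F')\le(2k+16)S$, and divide by $3$:
\[
(k+11)(F+F')\le(2k+15)m+(k+5)(S+B).
\]
Substituting in~\eqref{eq:fer} gives $\FER(\sigma)\lesssim\frac{3k+27}{k+11}(m+S+B)$.
\end{proof}

\begin{remark}
The construction in~\cite[Appendix A.3]{ALS} on $k$ elements has overlap at most $k$ and forces the ratio $3k^2/(k^2+5k-3)$. So the ratio of \FER{} on $k$-overlap inputs lies between $3-15/(k+5)$ and $3-6/(k+11)$.
\end{remark}

\subsection{A tight lower bound for local lazy rules}

The following class extends the $h$-local-lazy MTF rules of~\cite{ALS}. We allow randomization and do not require moves to the front.

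\begin{definition}
An algorithm is \emph{$h$-local-lazy} if it makes no paid swaps, and every access that serves a request before its deadline is at one of the first $h$ positions.
\end{definition}

Both \FER{} and \WBIT{} are $1$-local-lazy.

\begin{theorem}\label{thm:lazy}
If $h=h(n)=o(n)$, then no randomized $h$-local-lazy algorithm is $c$-competitive for a constant $c<3$.
\end{theorem}

\begin{proof}
We modify the cyclic input of~\cite[Appendix A.3]{ALS} by postponing the releases and duplicating the requests.

\smallskip
\noindent\textbf{Construction.}
Let $1/\delta\ge10$ be an integer and put $K=\delta^{-3}$. Choose a multiple $n$ of $\delta^{-2}$ so large that $h\le\delta^2n$ and $3K\le\delta n$. Put $g=\delta n$, and call the first $\delta^2n$ positions the \emph{top}. The initial list is $(e_n,\dots,e_1)$. For $i=1,\dots,J$, where $3n$ divides $J$, \emph{bundle} $i$ consists of $K$ requests for $e_i$ (index modulo $n$), with release time $2i+2g+1$ and deadline $d_i=2i+2n$. Thus bundle $i+n$ is released at time $d_i+2g+1$.

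\smallskip
\noindent\textbf{Online cost.}
Fix the algorithm's random choices. We show that it pays at least $(1-5\delta)nJ-2n^2$. Let $L_j$ be its list at the start of step $d_j$.

A bundle $i>n$ \emph{lingers} if $e_i$ is in the top in all of $L_{i-n+1},\dots,L_{i-n+g}$. Counting pairs of a list and an element in its top shows that at most $\delta^2nJ/g=\delta J$ bundles linger. A bundle is \emph{heavy} if none of its accesses is in the top. A heavy bundle costs at least $n/\delta$, so we may assume that there are at most $\delta J$ of them. Call a bundle $i>n$ \emph{normal} if it neither lingers nor is heavy. The number $b$ of other bundles is at most $2\delta J+n$.

Let $i$ be normal. After step $d_{i-n}$, the position of $e_i$ cannot decrease until the first access for bundle $i$. So $e_i$ is outside the top from $L_{i-n+g}$ until that access, which must therefore occur at $d_i$. For each normal $j$ with $i-n+g\le j<i$, the element $e_j$ is in the top at some point of step $d_j$, and it stays ahead of $e_i$ until $d_i$. Summing over the normal bundles, the cost is at least
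\[
(J-b)(n-g)-bn\ge(1-5\delta)nJ-2n^2.
\]

\noindent\textbf{Offline cost.}
We serve every request at the front and count the paid swaps for three consecutive rounds of $n$ bundles, starting from $(e_n,\dots,e_1)$.
\begin{enumerate}
\item At the first deadline of the first round, visit $e_n,\dots,e_1$ in this order. This takes $\binom n2$ swaps, serves the first $n-g$ bundles, and leaves the list $(e_1,\dots,e_n)$. Serve each of the other $g$ bundles at its deadline by moving its element to the front and back again, using at most $2n$ swaps.
\item Serve each bundle of the second round by a visit at its deadline. At that time $e_j$ is still at position $j$, so these visits take $\binom n2$ swaps.
\item Serve each bundle of the third round by a visit at its release. At most $2g$ other visits have occurred since the second-round visit to the same element, so each takes at most $2g$ swaps.
\end{enumerate}
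The last visits occur in the order $e_1,\dots,e_n$, so the initial list is restored before the next three rounds are handled. The three rounds cost at most $n^2+4gn+3Kn\le(1+5\delta)n^2$. Letting $J\to\infty$ gives $c\ge3(1-5\delta)/(1+5\delta)$, and $\delta$ can be arbitrarily small.
\end{proof}

\section{Randomized Algorithms for Time Windows}

Our main algorithm, \PROBE, is given in Algorithm~\ref{alg}. It uses the constants
\[
q=\frac1{301},\qquad\lambda=5\cdot10^{-6}.
\]
To visit $x$, it moves $x$ to the front by paid swaps and then serves each alive request for $x$ at cost $1$. Its total cost is therefore $m$ plus the number of passes. Each element is either \emph{plain} or \emph{eager}. For an eager element $x$, let
\[
u(x)=\#\{\text{plain elements ahead of }x\}+100\cdot\#\{\text{eager elements ahead of }x\}.
\]

\begin{algorithm}[ht]
\caption{Move-to-Front with Random Probes (\PROBE)}\label{alg}
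\begin{algorithmic}[1]
\Statex Independently make each element eager with probability $q$, and plain otherwise.
\Statex \textbf{Upon} the deadline of an unserved request for an element $y$:
\State visit $y$ \Comment{a forced visit}
\If{$y$ is plain}
 \For{each eager $x$ passed by this visit, in a fixed order} \Comment{a \emph{trial} of $(x,y)$}
  \State if the trial is enabled, visit $x$ with probability $\lambda/u(x)$ \Comment{a \emph{probe}}
 \EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

It remains to say which trials are enabled. Each trial has its own moment, before the next deadline. Consider a trial of $x$ at moment $\tau$, and let $a$ be the last visit to $x$ before $\tau$, or $0$ if there is none. A plain element $z$ ahead of $x$ is \emph{risky} at this trial if
\begin{itemize}
\item[\textbf{(R1)}] the most recent pass of $x$ over $z$ was made by a probe, or
\item[\textbf{(R2)}] $z$ is visited during $(\tau,D_x(a))$ but not during $(D_x(a),D_x(\tau))$.
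\end{itemize}
Here $D_x(a)$ is the next deadline that $x$ faces without a probe, and $D_x(\tau)$ is the next deadline that it faces after a probe at $\tau$. The \emph{risk} of the trial is the number of risky elements divided by $u(x)$. It lies in $[0,1]$, and the algorithm can compute it once moment $D_x(\tau)$ has passed.

Number the trials of $(x,y)$ by $1,2,\ldots$, at moments $\tau_1<\tau_2<\cdots$. The \emph{score} $\rho_i$ is $1$ if trial $i+3$ occurs before $D_x(\tau_i)$, and is the risk of trial $i$ otherwise. Put $\rho_i=0$ for $i\le0$. Trial $i$ is \emph{enabled} if
\[
\sum_{j=1}^{200}\rho_{i-3j}\le1.
\]
Each score is known three trials later, so the algorithm is online.

\begin{theorem}\label{thm:main}
For every input $\sigma$,
\[
\E[\PROBE(\sigma)]\le(3-10^{-9})\,\OPT(\sigma)+O(n^2).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Once the input and the set of eager elements are fixed, all visits to plain elements are determined. Hence the risk of a trial does not depend on its own coin or on later coins.

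We use the following counts. In the inequalities below, a letter naming a count stands for its expectation.
\begin{itemize}
\item $T$ counts passes of plain over eager elements. This is also the number of trials.
\item $T'$ counts passes between eager elements.
\item $U$ and $U'$ count the passes made by probes over plain and over eager elements, respectively.
\item $H$ counts the passes made by probes over risky elements.
\end{itemize}
We first bound the cost of the probes, and then show that they save more than they cost.

\subsubsection{The cost of probes}

\begin{lemma}\label{lem:cost}
We have $U+100U'\le\lambda T$ and $H\lesssim\lambda T/100$.
\end{lemma}
\begin{proof}
An enabled trial contributes $\lambda$ to $U+100U'$ in expectation. It contributes $\lambda$ times its risk to $H$, and its risk is at most its score. For each pair, split each residue class of trials modulo $3$ into consecutive groups of $201$. In a group, the scores before the last enabled trial sum to at most $1$. So the enabled trials of the group have total score at most $2$.
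\end{proof}

The visits to an eager element $x$ cut time into the \emph{gaps} of $x$. A trial that results in a probe belongs to the gap that the probe ends. Each element passes $x$ at most once in a gap. In every gap except the initial one, the elements ahead of $x$ are exactly those that have passed it in that gap. Put $\eta=e^{-10}<4.6\cdot10^{-5}$.

\begin{lemma}\label{lem:mark}
In an execution with $t$ trials, mark any $\mu$ passes of plain over eager elements. For a trial of $x$, let $\varphi$ be the number of marked passes over $x$ so far in the current gap, divided by $u(x)$. Then the sum of $\varphi$ over all trials is at most $10\mu+\eta t$.
\end{lemma}
\begin{proof}
Consider a gap with $p$ trials and $\nu\ge1$ marked passes. Its $j$-th trial has $u(x)\ge j$. The gap therefore contributes at most
\[
\sum_{j=1}^p\frac{\min\{\nu,j\}}j\le\nu\Bigl(1+\ln\frac p\nu\Bigr)\le10\nu+\eta p,
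\]
where we used $1+\ln s\le10+\eta s$. Sum over the gaps.
\end{proof}

\subsubsection{Blocks}

Let $x$ be eager and $z$ plain. \OPT's accesses to $x$ cut time into the \emph{intervals} $(o,o')$ of $x$, where we allow $o=0$ and $o'=\infty$. By~\eqref{eq:D},
\begin{equation}\label{eq:int}
D_x(t)\ge o'\quad\text{for every }t\in(o,o').
\end{equation}
In particular, \emph{only the first visit to $x$ in an interval can be forced}.

A \emph{block} of $(x,z)$ consists of all visits to $z$ whose witnesses lie in one interval $(o,o')$ of $x$, provided there is at least one. These are consecutive visits to $z$. All of them follow $o$, and all but the last precede $o'$.

Let $p_1<\dots<p_c$ be the visits of a block that pass $x$, and call $c\ge0$ its \emph{size}. For $i<c$, the \emph{return} $s_i$ is the first visit to $x$ after $p_i$. It is the only pass of $x$ over $z$ in $(p_i,p_{i+1})$. Since $p_{c-1}<o'$,
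\begin{equation}\label{eq:ret}
s_1,\dots,s_{c-2}\in(o,o'),\qquad\text{and hence }s_2,\dots,s_{c-2}\text{ are probes}.
\end{equation}

A block is \emph{short} if $c\le2$. It is \emph{regular} if $c=3$ and both returns are forced, and \emph{irregular} otherwise. Let $N$, $X$ and $I$ count all blocks, short blocks and irregular blocks. An irregular block is short or has a probe among its returns, so
\begin{equation}\label{eq:I}
I\le X+U.
\end{equation}
By Lemma~\ref{lem:changes}, the pair $(x,z)$ has at most $1+(S_{xz}+2B_{xz})/2$ blocks. A given pair has exactly one eager element with probability $2q(1-q)$. Therefore
\begin{equation}\label{eq:N}
N\lesssim N_0:=q(1-q)(S+2B).
\end{equation}

The next lemma explains the definition of risk.

\begin{lemma}\label{lem:size}
We have $T\le3N-X+H$.
\end{lemma}
\begin{proof}
The number of trials is the sum of the block sizes. So it suffices to find, in each block of size $c\ge4$, at least $c-3$ returns that are probes at which $z$ is risky. By~\eqref{eq:ret} and (R1), the $c-4$ returns $s_3,\dots,s_{c-2}$ qualify. If $s_{c-1}$ is a probe, it qualifies for the same reason.

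Suppose instead that $s_{c-1}$ is forced. We check (R2) at the probe $\tau=s_2$. The previous visit $a$ to $x$ satisfies $s_1\le a<\tau$, so $D_x(a)\ge o'$ by~\eqref{eq:int}. Since $\tau<p_3<o'$, the element $z$ is visited during $(\tau,D_x(a))$. Since $s_{c-1}$ is a forced visit after $\tau$, we have $p_c>s_{c-1}\ge D_x(\tau)\ge o'$. Thus $p_c$ is the last visit of the block and the first visit to $z$ after $o'$. Hence $z$ is not visited during $(D_x(a),D_x(\tau))$.
\end{proof}

\subsubsection{Regular blocks and enabled trials}

In a regular block, $s_1$ is the first visit to $x$ in $(o,o')$. Hence $p_1$ is the first visit of the block, as an earlier visit would have left $z$ ahead of $x$. Also, the forced visit $s_2$ follows $o'$, so $p_3$ is the last visit of the block. We call the trial caused by $p_1$ the \emph{leading trial} of the block. Let $G$ count the enabled leading trials.

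\begin{lemma}\label{lem:enabled}
We have $N\lesssim G+4201X+0.041\,T$.
\end{lemma}
\begin{proof}
We first bound the total score $\Lambda$ of the leading trials. Consider a leading trial of $x$ at moment $\tau$, for a block in the interval $(o,o')$. Its score equals its risk, because $D_x(\tau)\le s_2<p_3$. Initial gaps contain fewer than $n^2$ trials in total, so assume that the gap $(a,d)$ containing $\tau$ is not initial. Then
\[
a<o<\tau<d=s_1=D_x(a)<o'\le D_x(\tau).
\]

Suppose that a plain element $z$ satisfies (R2) at $\tau$. Let $v$ be its first visit in $(\tau,d)$, and let $R$ be the block of $(x,z)$ containing $v$. The visit $v$ does not pass $x$, since $z$ is already ahead. We claim that $R$ is irregular.

\emph{Case 1: the witness of $v$ precedes $o$.}
Then $v$ occurs after the end of the interval of $R$, so it is the last visit of $R$. The last visit of a regular block passes $x$, so $R$ is irregular.

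\emph{Case 2: the witness of $v$ follows $o$.}
Then the interval of $R$ is $(o,o')$. There is no visit to $x$ in $(o,d)$, and by (R2) there is no visit to $z$ in $(d,o')$. So $R$ has at most one pass before $o'$ and at most one after it. Hence $R$ is short.

Now mark a pass of $z$ over $x$ if the preceding pass of $x$ over $z$ was made by a probe. Also mark it if its gap contains the last visit of an irregular block of $(x,z)$, or the left endpoint of the interval of such a block. This marks at most $U+2I$ passes. By the two cases, every element that is risky at $\tau$ has a marked pass in $(a,\tau)$. Lemma~\ref{lem:mark} gives
\[
\Lambda\lesssim10(U+2I)+\eta T.
\]

Consider a leading trial that is not enabled, and the up to $200$ preceding blocks of the same pair. If all of them are regular, their leading trials are exactly the trials in the enabling condition, so their scores sum to more than $1$. Otherwise one of them is irregular. Hence at most $200\Lambda+200I$ leading trials are not enabled. Using~\eqref{eq:I},
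\[
N\le G+201I+200\Lambda\lesssim G+4201X+6201U+200\eta T.
\]
Finally, $U\le\lambda T$ and $6201\lambda+200\eta<0.041$.
\end{proof}

\subsubsection{The gain from probes}

A block is \emph{sheltered} if the first visit to $x$ in its interval is a probe that precedes every visit of the block. Let $Z$ count the sheltered blocks. We show that there are many of them and that almost all are short.

\begin{lemma}\label{lem:shelter}
We have $\displaystyle\lambda\Bigl(\frac G5-\frac{T+100T'}{50}-\frac m2\Bigr)\lesssim Z$.
\end{lemma}
\begin{proof}
For a trial of $x$ at $\tau\in(o,o')$, put $b(\tau)=0$ if $x$ was visited during $(o,\tau)$. Otherwise, let $b(\tau)$ count the blocks of this interval, over all plain $z$, whose first visit follows $\tau$. The number of sheltered blocks is the sum of $b(\tau)$ over the probes. Since $b(\tau)$ is determined before the coin is tossed,
\[
Z=\lambda\,\E\sum_{\tau\text{ enabled}}\frac{b(\tau)}{u(x)}.
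\]

Consider a non-initial gap of $x$ containing $A\ge1$ enabled leading trials. Their blocks all have the end of the gap as their first return, so they belong to one interval. At the $i$-th of these trials, $x$ has not been visited in that interval, and the blocks of the later trials have not begun. So $b(\tau)\ge A-i$.

Let $w\ge A$ be the value of $u(x)$ just before the gap ends. The gap contributes at least
\[
\frac{A(A-1)}{2w}\ge\frac{A^2}{2w}-\frac12\ge\frac A5-\frac w{50}-\frac12
\]
to the sum. The values $w$ add up to at most $T+100T'$. Each such gap ends with a forced visit, so there are at most $m$ of them. The initial gaps contain fewer than $n^2$ leading trials.
\end{proof}

\begin{lemma}\label{lem:short}
We have $(1-10\lambda)Z\le X+\lambda\eta T$.
\end{lemma}
\begin{proof}
Mark the first pass of each sheltered block that has a pass. Whether a pass is marked is determined by the time it occurs. If a sheltered block is not short, then $s_1$ lies in its interval by~\eqref{eq:ret} and is not the first visit to $x$ there. So $s_1$ is a probe, and it ends the gap that contains the marked pass.

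The expected number of marked passes in gaps ended by probes is $\lambda\,\E\sum\varphi$, where the sum is over the enabled trials. By Lemma~\ref{lem:mark}, this is at most $\lambda(10Z+\eta T)$. All other sheltered blocks are short.
\end{proof}

\subsubsection{Concluding the cost bound}

Consider the sequence of visits to two eager elements. Deleting the probes lowers the number of runs by at most two for each run made entirely of probes. Every such run, except possibly the first run of the sequence, starts with a probe that passes the other element. Lemma~\ref{lem:runs} therefore gives
\begin{equation}\label{eq:Tprime}
T'\lesssim q^2(3S+2B)+2U'.
\end{equation}
Since $300q=1-q$, this implies $100T'\lesssim N_0+2\lambda T$. Lemmas~\ref{lem:cost} and~\ref{lem:size}, together with~\eqref{eq:N}, give $T\lesssim3.001N_0$.

Lemma~\ref{lem:short} gives $Z\le1.0001X+0.00005\lambda T$. Combining this with Lemmas~\ref{lem:enabled} and~\ref{lem:shelter},
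\[
\lambda\Bigl(\frac N5-0.0283\,T-\frac{N_0}{50}-\frac m2\Bigr)\lesssim\Bigl(1.0001+\frac{4201\lambda}5\Bigr)X\le1.005X.
\]
Hence
\[
\lambda\Bigl(0.199N-0.105N_0-\frac m2\Bigr)\lesssim X.
\]
By Lemma~\ref{lem:cost}, $H+U'\lesssim0.02\lambda T\lesssim0.061\lambda N_0$. Lemma~\ref{lem:size} and~\eqref{eq:N} now yield
\begin{equation}\label{eq:gain}
T+U'\lesssim(3-0.199\lambda)N+0.166\lambda N_0+\frac{\lambda m}2\lesssim(3-0.033\lambda)N_0+\frac{\lambda m}2.
\end{equation}

We finally count all passes. Put $p=2q(1-q)$, so that $2N_0=p(S+2B)$ and $0.0066<p<0.0067$. Up to $O(n^2)$, the pairs of plain elements contribute at most $(1-q)^2(3S+2B)$ by Lemma~\ref{lem:runs}, and the mixed pairs contribute at most $2T$, since passes in the two directions alternate. The pairs of eager elements are covered by~\eqref{eq:Tprime}. With~\eqref{eq:gain},
\begin{align*}
\E[\PROBE(\sigma)]
&\lesssim m+(1-p)(3S+2B)+2(T+U')\\
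&\lesssim(1+\lambda)m+(3-0.033\lambda p)S+(2+4p)B.
\end{align*}
As $0.033\lambda p>10^{-9}$, all three coefficients are below $3-10^{-9}$. Since $\OPT(\sigma)=m+S+B$, this proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The proof uses the oblivious adversary in an essential way, because the risk of a trial must not depend on whether the probe is made. It does not give a deterministic algorithm with ratio below $3$.
\end{remark}

\subsection{Inputs without self-overlap}

When the windows of each element are disjoint, a simple form of early service suffices. The algorithm Early BIT (\EBIT) labels the requests for each element alternately \emph{active} and \emph{passive}, choosing the first label by an independent fair coin. It serves a passive request at its release and does not move the element. It serves an active request at its deadline and moves the element to the front. It differs from \WBIT{} only in the time at which passive requests are served.

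\begin{theorem}\label{thm:ebit}
For every input $\sigma$ without self-overlap,
\[
\E[\EBIT(\sigma)]\le\frac{11}4\OPT(\sigma)+O(n^2).
\]
\end{theorem}

\begin{proof}
Fix a pair $\{x,y\}$. A request for one of them \emph{pays} if the other is ahead when \EBIT{} serves it. The cost of \EBIT{} is $m$ plus the number of payments over all pairs. Requests whose offline access is blocked make at most $B_{xy}$ payments.

Fix an $x$-epoch $E$, and let $\sigma_1,\dots,\sigma_r$ be the consecutive requests for $x$ that \OPT{} serves in $E$. The requests up to and including the first active one make at most $3/2$ payments in expectation. The request $\sigma_r$ is active with probability $1/2$, and we allow it to pay in that case. These two kinds of payments total at most $2$ in expectation.

Suppose that some other $\sigma_j$ pays, and let $\sigma_i$ be the last active request before it. The windows are disjoint, and $\sigma_j$ is passive or has $j<r$. So \EBIT{} serves both $\sigma_i$ and $\sigma_j$ during $E$. Between these services it moves $y$ to the front, at the deadline $t\in E$ of some request for $y$. Charge the payment to that request.

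A fixed request for $y$ with deadline $t$ is charged only if it is active. It is then charged only for services of $x$ after $t$, up to and including the first active one. There are at most two such services, and there are two only if the first request for $x$ released after $t$ is passive. The coins of $x$ and $y$ are independent, so the expected charge is at most $\frac12\cdot\frac32=\frac34$.

If a request for $y$ has its deadline in $E$, then its offline access is blocked or its window contains the swap that starts $E$. At most one request for $y$ is of the second kind. Summing over all epochs of both elements, the expected number of payments for the pair is at most
\[
B_{xy}+2(S_{xy}+1)+\frac34(S_{xy}+B_{xy})=\frac{11}4S_{xy}+\frac74B_{xy}+2.
\]
Summing over the pairs proves the theorem.
\end{proof}

\end{document}
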